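\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{^{\downarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\title{\textbf{Sharp flexibility of the Hamiltonian adjoint action}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a non-zero smooth function of zero mean on a closed connected symplectic manifold. Buhovsky and Stoki\'c proved that every smooth zero-mean function $f$ is a finite sum of Hamiltonian pullbacks of $u$. We determine how many summands are needed. A sum of $N$ pullbacks is majorized by $Nu$ in the sense of Hardy, Littlewood and P\'olya. For Morse functions $u$ we prove a converse with no loss in $N$: strict majorization suffices, provided $f$ keeps a fixed distance from $N\min u$ and $N\max u$. This proviso is necessary. For arbitrary $u$, majorization gives the number of summands up to an additive constant. We also compute the Buhovsky--Stoki\'c invariant $N(tu)$ exactly for small $t$, whenever the median of $u$ is not an extreme value.
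\end{abstract}

\section{Introduction and main results}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, scaled so that the measure $\omega^n/n!$ has total mass one. The Lie algebra of $\Ham(M,\omega)$ is the space $C_0^\infty(M)$ of smooth functions of zero mean, and the adjoint orbit of a function consists of its Hamiltonian pullbacks. Throughout, $u\in C_0^\infty(M)$ is non-zero, $a=\min u<0<b=\max u$, and
\[
\cS_N=\Big\{\sum_{i=1}^N\Phi_i^*u\ :\ \Phi_1,\dots,\Phi_N\in\Ham(M,\omega)\Big\}.
\]

\begin{thmA}[Buhovsky--Stoki\'c {\cite[Theorem 1]{BS1}}]
For some $N$, the set $\cS_N$ contains every $f\in C^\infty_0(M)$ with $\|f\|_\infty\le1$.
\end{thmA}

In \cite{BS1} the least such $N$ is denoted by $N(u)$, and the problem of understanding it is raised. We study the finer question of which functions belong to a given $\cS_N$.

There is a measure-theoretic obstruction. For a bounded function $f$ on a probability space, let $f\dn$ be its decreasing rearrangement on $[0,1]$. On $M$ we have
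\[
P_f(s):=\int_0^sf\dn=\max_{|E|=s}\int_Ef .
\]
For functions of zero mean, $f$ is \emph{majorized} by $g$, written $f\prec g$, if $P_f\le P_g$. Put
\[
\rho_u(f)=\sup_{0<s<1}\frac{P_f(s)}{P_u(s)}=\min\{t\ge0: f\prec tu\}.
\]
Since $P_f$ is subadditive in $f$ and invariant under volume preserving maps,
\begin{equation}\label{eq:nec}
f\in\cS_N\quad\Longrightarrow\quad \rho_u(f)\le N\quad\text{and}\quad Na\le f\le Nb .
\end{equation}
Our main result says that, for generic $u$, these conditions are essentially sufficient.

\begin{thm}\label{T1}
Let $u\in C_0^\infty(M)$ be a Morse function. There is a constant $C=C(u)$ such that for every $N\in\mathbb N$, every $f\in C^\infty_0(M)$ with
\[
\rho_u(f)<N\qquad\text{and}\qquad Na+C\le f\le Nb-C
\]
is a sum of exactly $N$ Hamiltonian pullbacks of $u$.
\end{thm}

For example, suppose $\rho_u(f)>\max(\max f/b,\ \min f/a)$. Then the least number of summands for $tf$ is $\lceil t\rho_u(f)\rceil$, for all large $t$ such that $t\rho_u(f)\notin\Z$. With no hypothesis on $u$ or $f$, we lose only an additive constant.

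\begin{thm}\label{T2}
For every non-zero $u\in C_0^\infty(M)$ there is a constant $C=C(u)$ such that $f\in\cS_N$ whenever $f\in C_0^\infty(M)$ and $N\ge\rho_u(f)+C$.
\end{thm}

Let $\med u=u\dn(1/2)$ be the median of $u$, and let $d=\|u-\med u\|_{L^1}=2P_u(1/2)$.

\begin{thm}\label{T3}
For every non-zero $u\in C_0^\infty(M)$ we have $N(tu)=\frac1{td}+O(1)$ as $t\to0^+$. If $a<\med u<b$, then
\[
N(tu)=\Big\lceil\frac1{t\,\|u-\med u\|_{L^1}}\Big\rceil\qquad\text{for all sufficiently small }t>0.
\]
If $\med u\in\{a,b\}$, this formula fails for every $t>0$.
\end{thm}

\begin{rem}
We do not describe $\cS_N$ when $\rho_u(f)=N$, or when $f$ comes within $C$ of $Na$ or $Nb$, and we do not optimize $C$. In these regimes the geometry of $f$ matters. For instance, let $u$ be Morse, $f\in\cS_N$, and $P_f(s)=NP_u(s)$ for some $s\in(0,1)$. A set $E$ realizing $P_f(s)$ then realizes the maximum for each summand. So, up to a null set, $E$ is a Hamiltonian image of a superlevel set of $u$.
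\end{rem}

Theorem A gives a bound $O_u(1+\|f\|_\infty)$ for the number of summands, with an unspecified multiplicative constant. It was extended to open manifolds in \cite{BS2}, again with unspecified constants. We know of no earlier sharp count. Approximate statements go back to Katok's lemma \cite{K} and Polterovich's averaging theorem \cite{P}. Ostrover--Wagner \cite{OW} and Lempert \cite{Le} related invariant norms and closed convex hulls of orbits to rearrangements, and majorization appears in the convexity theorem of Bloch--Flaschka--Ratiu \cite{BFR}. The measurable side of our problem belongs to the theory of sums of random variables with given marginals. There, Mao--Wang--Wang \cite{MWW} showed that majorization characterizes sums of three or more standard uniform variables.

The analytic input to our proofs is the following local result.

\begin{thmB}[Buhovsky--Stoki\'c {\cite[Theorem 3.1]{BS1}}]
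There is $N_*=N_*(n)$ such that, for every $L>0$, each zero-mean $e\in C_c^\infty((-L,L)^{2n})$ with $\|e\|_\infty\le L$ equals $\sum_{i=1}^{N_*}(\Phi_{i,+}^*x_1-\Phi_{i,-}^*x_1)$ for some $\Phi_{i,\pm}\in\Ham_c((-8L,8L)^{2n})$.
\end{thmB}

\subsection{Sharpness of the hypotheses}

\begin{prop}\label{sharp}
\begin{enumerate}
\item For every $c<b-a$ there is a compact null set $\Sigma\subset M$ such that $\min_\Sigma f\le Nb-c$ for all $N$ and all $f\in\cS_N$. Consequently $C\ge b-a$ in Theorem \ref{T1}, and $C\ge(b-a)/b>1$ in Theorem \ref{T2}.
\item If $u$ takes a value $c\in(a,b)\setminus\{0\}$ on a set of positive measure, then the conclusion of Theorem \ref{T1} fails for every $C$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Choose a ball $B$ on which $u\le b-c$. Let $\Sigma$ be the codimension one skeleton of a triangulation whose simplices have volume less than $|B|$. Each $\Phi^{-1}(B)$ is connected and has volume $|B|$, so it meets $\Sigma$. This gives the inequality. Now let $\chi:M\to[0,1]$ be smooth, equal to $1$ on $\Sigma$, and of small mean $\bar\chi$. For $R>0$, the function
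\begin{equation}\label{eq:spike}
f=R\,(\chi-\bar\chi)/(1-\bar\chi)
\end{equation}
equals its maximum $R$ on $\Sigma$. As $\bar\chi\to0$ we have $\min f\to0$ and $\rho_u(f)\to R/b$. Taking $N$ large and $R$ slightly above $Nb-c$ gives both lower bounds.

2. Let $I\Subset(a,b)$ be an interval around $c$. Choose a smooth increasing $F:[a,b]\to(a,b)$ which is the identity on $I$, such that on each side of $I$ the difference $F-\mathrm{id}$ changes sign once, from $+$ to $-$, and has zero integral against the law of $u$. Then $F(u)\prec u$. For fixed large $N$, the functions $f_t=(N-t)F(u)$, $0<t<1$, satisfy the hypotheses of Theorem \ref{T1}.

Suppose $f_t=\sum_{i=1}^Nu_{i,t}$ with pullbacks $u_{i,t}$ of $u$. Along a sequence $t\to0$, the law of $(u,u_{1,t},\dots,u_{N,t})$ converges to that of some $(X,X_1,\dots,X_N)$ with $\frac1N\sum X_i=F(X)$. Let $\varphi$ be convex, strictly convex on $I$, and affine on each side of $I$. Then $\mathbb E\varphi(F(X))=\mathbb E\varphi(X)=\frac1N\sum\mathbb E\varphi(X_i)$. Equality in Jensen's inequality forces $X_i=c$ on $\{X=c\}$. Since the marginals are fixed, the joint laws converge on all products of Borel sets. So for some $t>0$ all the $u_{i,t}$ equal $c$ at some point of $\{u=c\}$. But there $f_t=(N-t)c\ne Nc$.
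\end{proof}

\subsection{Sketch of the proof of Theorem \ref{T1}}

\noindent\textbf{The measurable statement:} For large $N$, every step function majorized by $Nu$ is exactly a sum of $N$ measurable rearrangements of $u$. See Section \ref{S:meas}.

\medskip\noindent\textbf{The approximate statement:} Rearrangements can be replaced by Hamiltonian pullbacks. By general position, at most $4n$ summands are inaccurate at any point. So the error is small in $L^1$ and uniformly bounded independently of $N$. See Section \ref{S:approx}.

\medskip\noindent\textbf{Absorption:} We build sums of pullbacks that absorb such errors. Applying Theorem A for this purpose would waste a fixed number of summands. Our absorbing sums waste arbitrarily little, because their summands follow prescribed distributions except on thin spikes. See Section \ref{S:abs}. The three parts are combined in Section \ref{S:main}.

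\subsection{Notation and standard facts}

We write $|E|$ for volume, $\mu$ for the law of $u$, $\lambda_J$ for the uniform probability measure on an interval $J$, and
\[
\tau(t)=\min(t-a,\,b-t).
\]
In Darboux coordinates, $\omega=\sum dx_{2i-1}\wedge dx_{2i}$. A \emph{simplicial average} of $F\in C(M)$ is the step function obtained by averaging $F$ over each top simplex of a smooth triangulation. It is majorized by $F$, and tends to $F$ uniformly as the mesh tends to zero. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $Y\prec X$ if and only if $\mathbb E\varphi(Y)\le\mathbb E\varphi(X)$ for all convex $\varphi$. It suffices to test $\varphi(x)=(x-t)_+$, the means being equal. If $Y=y_j$ on $E_j$ for a finite partition $(E_j)$, this holds if and only if the law of $X$ is $\sum|E_j|\kappa_j$ for some probability measures $\kappa_j$ with barycenters $y_j$ \cite{St}.
\item[(F2)] On a connected symplectic manifold, finitely many germs of symplectomorphisms with distinct source points and distinct target points are realized by one element of $\Ham_c$.
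\item[(F3)] Two symplectic embeddings of a finite disjoint union of closed squares into an open rectangle $R\subset\R^2$ differ by some $\Phi\in\Ham_c(R)$. Multiplying its Hamiltonian by a cut-off, we can realize $\Phi\times\mathrm{id}$ on $R\times Q'$ by an element of $\Ham_c(R\times\operatorname{int}Q)$, for any closed cubes $Q'\subset\operatorname{int}Q$ in $\R^{2n-2}$.
\item[(F4)] If $U$ is a connected symplectic manifold of finite volume and $v,w\in L^\infty(U)$, then $\inf_{\Phi\in\Ham_c(U)}\|\Phi^*v-w\|_{L^1}\le\|v\dn-w\dn\|_{L^1(0,|U|)}$. This follows from Katok's lemma in the form \cite[Lemma 3.2]{Le}, applied to $v$ and its rearrangement in the order of $w$.
\end{enumerate}

\section{A measurable version of the main result}\label{S:meas}

A \emph{splitting} of a step function $Y$ consists of a finite partition of $M$ into sets $E_j$ of positive measure, on which $Y$ is a constant $y_j$, and of probability measures $\kappa_j$ with barycenters $y_j$ such that $\sum|E_j|\kappa_j=\mu$. By (F1), a splitting exists if and only if $Y\prec u$. If $Y$ is a simplicial average, we always choose the $E_j$ with null boundaries, by slicing simplices.

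Let $0<\alpha\le1/2$. The splitting is \emph{$\alpha$-thick} if there are open intervals $J_j$ with
\[
\kappa_j\ge\alpha\lambda_{J_j},\qquad \operatorname{diam}\supp\kappa_j\le|J_j|/\alpha .
\]
Let $t_j$ be the midpoint of $J_j$. Since $\kappa_j$ is carried by $[a,b]$, thickness implies
\begin{equation}\label{eq:tau}
|J_j|\le2\tau(t_j),\qquad |J_j|\le2\tau(y_j)/\alpha,\qquad \tau(y_j)\le3\tau(t_j)/\alpha .
\end{equation}

\begin{theorem}[Measurable statement]\label{thick}
If $u$ is Morse, there is $\alpha=\alpha(u)$ such that every step function $Y\prec u$ has an $\alpha$-thick splitting.
\end{theorem}

Splittings produce sums of rearrangements as follows. Here $u$ is arbitrary.

\begin{prop}\label{mix}
Let $Y$ have a splitting.
\begin{enumerate}
\item For every $N$ there are measurable $X_1,\dots,X_N$ on $M$, each of law $\mu$, such that $|\sum X_i-NY|\le b-a$.
\item If the splitting is $\alpha$-thick and $N\ge32/\alpha^2$, one can achieve $\sum X_i=NY$.
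\item If the splitting is $\alpha$-thick, and on each $E_j$ the function $Z$ has zero mean and satisfies $|Z|\le\alpha|J_j|/16$, then $Y+Z\prec u$.
\end{enumerate}
\end{prop}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{four}
A centered random variable $W$ with $|W|\le1/2$ has the law of a sum $V_1+V_2+V_3+V_4$, where the average of the laws of the $V_i$ is $\lambda=\lambda_{(-1/2,1/2)}$.
\end{lemma}

\begin{proof}
The conclusion is preserved by mixtures, and is clear for $W=0$. So assume that $W$ takes two values $s$ and $s-w$, where $0<s<w\le1$. Let $m=\lfloor1/w\rfloor$, and let $V$ be uniform on $[-mw/2,mw/2)$. Its law $\nu$ is symmetric and $\nu\le2\lambda$. Divide this interval into $m$ intervals of length $w$, and obtain $V'$ from $V$ by rotating each of them by $s$. Then $V'-V$ has the law of $W$. Take $V''$ of law $2\lambda-\nu$, and use $V',-V,V'',-V''$.
\end{proof}

\begin{lemma}\label{stable}
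Let $w$ be bounded and of zero mean, and let $\Gamma$ be continuous with $\Gamma<P_w$ on $(0,1)$. There is $\delta>0$ with the following property. If $h$ has zero mean, $\operatorname{ess\,inf}w+1\le h\le\operatorname{ess\,sup}w-1$, and $\|h-h_0\|_{L^1}\le\delta$ for some $h_0$ with $P_{h_0}\le\Gamma$, then $h\prec w$.
\end{lemma}

\begin{proof}
The pointwise bounds give $P_h\le P_w$ outside an interval $[s_0,1-s_0]$, where $s_0>0$ depends only on $w$. On this interval use $P_h\le\Gamma+\delta$.
\end{proof}

\begin{lemma}\label{density}
Let $u$ be Morse. Then $\mu$ has a density $p$ on $(a,b)$ which is comparable, up to constant factors, to
\[
\tau(t)^{n-1}\quad\text{if }n\ge2,\qquad\qquad 1+\sum_c\log\frac{3(b-a)}{|t-c|}\quad\text{if }n=1,
\]
where $c$ runs over the saddle values. Moreover, there is $\alpha>0$ with the following property. Let $I'\subset I\subset(a,b)$ be intervals with $\mu(I')\ge\mu(I)/4$. Then every probability measure $\kappa\ge\mu|_{I'}/(3\mu(I))$ on $I$ satisfies $\kappa\ge\alpha\lambda_J$ and $|I|\le|J|/\alpha$, where $J$ is the middle third of $I'$.
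\end{lemma}

\begin{proof}
Each level in $(a,b)$ separates $M$, so it is infinite and contains a regular point. Hence $p$ is locally bounded below on $(a,b)$. Compact sets of regular points contribute a bounded density. By the Morse lemma, a local extremum with value $c$ contributes a density comparable to $|t-c|^{n-1}$ on one side of $c$. Any other critical point contributes a bounded density if $n\ge2$, and a density comparable to $\log(1/|t-c|)$ near $c$ if $n=1$. This proves the first claim.

It follows that for some $C_0$ and every interval $I$,
\begin{equation}\label{eq:RH}
\Big(\frac1{|I|}\int_Ip^2\Big)^{1/2}\le C_0\operatorname*{ess\,inf}_{\text{middle third of }I}p .
\end{equation}
Indeed, for $\tau^{n-1}$ this follows from the concavity of $\tau$. Each logarithm is at least $1$, and its excess over its infimum on $I$ has $L^2$-average bounded by an absolute constant.

By Cauchy--Schwarz and \eqref{eq:RH}, $\mu(I)/4\le\mu(I')\le3C_0(|I'|/|I|)^{1/2}\mu(I)$. Thus $|I'|\ge|I|/(12C_0)^2$. Applying \eqref{eq:RH} to $I'$ gives $p\ge\mu(I)/(4C_0|I'|)$ on $J$, so $\kappa\ge\lambda_J/(36C_0)$.
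\end{proof}

\subsection{Proof of Proposition \ref{mix}}

Each $E_j$, with normalized measure, carries a random vector of any prescribed law. So we may work with one $\kappa=\kappa_j$ at a time, and we drop the index $j$.

For the first claim we use systematic sampling. Let $Q$ be the quantile function of $\kappa$, let $t$ be uniform on $[0,1)$, and put $X_i=Q(t+i/N\bmod1)$. The sum equals $\sum_{k=0}^{N-1}Q((k+s)/N)$, where $s=Nt\bmod1$. This is monotone in $s$, so its oscillation telescopes. As its mean is $Ny$, we get
\begin{equation}\label{eq:sample}
\Big|\sum X_i-Ny\Big|\le\operatorname{diam}\supp\kappa .
\end{equation}

Now let $\kappa$ be thick, let $N\ge32/\alpha^2$, and let $Z$ be centered with $|Z|\le\alpha|J|/16$. We show that $y+Z$ has the law of an average of $N$ variables of law $\kappa$. The second claim is the case $Z=0$, and the third follows from Jensen's inequality and (F1).

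Put $k=\lfloor\alpha N/4\rfloor$, and write $N\kappa=4k\lambda_J+(N-4k)\kappa'$ with a probability measure $\kappa'$. By \eqref{eq:sample}, there are $N-4k$ variables of law $\kappa'$ whose sum deviates from its mean by $Z'$, where $|Z'|\le|J|/\alpha$. The centered variable $W=(NZ-Z')/k$ satisfies $|W|\le|J|/2$, since $k/2\ge\alpha N/16+1/\alpha$. By Lemma \ref{four}, on an enlarged probability space there are four variables with average law $\lambda_J$ whose sum deviates from its mean by $W$. Repeat each of them $k$ times. We now have $N$ variables with sum $N(y+Z)$ and average law $\kappa$. An independent uniformly random cyclic shift of the indices makes each law equal to $\kappa$.\qed

\subsection{Proof of Theorem \ref{thick}}

We reduce to laws with at most two atoms per interval, an idea taken from \cite{KMS,ABSY}. Take $\alpha$ from Lemma \ref{density}. Existence of an $\alpha$-thick splitting depends only on the law $\nu$ of $Y$, and is preserved by finite convex combinations of laws. The laws majorized by $\mu$ and carried by a given finite set form a compact convex set of finite dimension. So we may assume that $\nu$ is an extreme point of this set.

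The function $H(t)=\int(x-t)_+\,d(\mu-\nu)(x)$ is non-negative, vanishes outside $(a,b)$, and satisfies $H''=\mu-\nu$. An atom of $\nu$ gives a concave corner of $H$. Hence $H>0$ at every atom, and $H'=0$ at every zero of $H$. Consequently, on each component $I$ of $\{H>0\}$, the measures $\mu|_I$ and $\nu|_I$ have the same mass and barycenter, and $\nu|_I$ is majorized by $\mu|_I$. There are finitely many components, and they carry both measures.

A component contains at most two atoms. Otherwise, take a signed measure on three of them with zero mass and zero first moment. Adding a small multiple of it, of either sign, keeps $H\ge0$ and contradicts extremality.

Write $\mu_I=\mu|_I/\mu(I)$. If $I=(s_0,s_1)$ contains one atom, use $\kappa=\mu_I$. Suppose it contains two atoms $y_1<y_2$, of relative weights $q$ and $1-q$. By symmetry we may assume $q\le1/2$. Choose $z\in I$ so that $\kappa_1=\mu_{(s_0,z)}$ has barycenter $y_1$. By majorization, the lowest portion of $\mu_I$ of mass $q$ has barycenter at most $y_1$. Hence $m=\mu_I((s_0,z))\ge q$, and
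\[
\kappa_2=(\mu_I-q\kappa_1)/(1-q)
\]
is a probability measure with barycenter $y_2$. Let $I'$ be the top subinterval of $I$ with $\mu_I(I')=1/4$. If $m\ge3/4$, then $q\kappa_1\le\frac23\mu_I$. If $m<3/4$, then $\kappa_1$ vanishes on $I'$. In both cases $\kappa_2\ge\frac13\mu_I|_{I'}$. By Lemma \ref{density}, all the measures used are $\alpha$-thick.\qed

\section{An approximate version of the main result}\label{S:approx}

\begin{theorem}[Approximate statement]\label{approx}
Let $g,F_-,F_+\in C(M)$. Let $X_1,\dots,X_N$ be measurable functions on $M$, each with the same law as $g$, such that $F_-\le\sum X_i\le F_+$. For every $\eps>0$ there are $\Phi_i\in\Ham(M,\omega)$ with $\|\Phi_i^*g-X_i\|_{L^1}<\eps$ and
\[
F_--4n\osc g-\eps\ \le\ \sum_{i=1}^N\Phi_i^*g\ \le\ F_++4n\osc g+\eps .
\]
\end{theorem}

The proof moves small cubes, as in \cite{K,BS1}. Rudyak and Schlenk \cite{RS} combined this technique with dimension theory to count Darboux balls in a cover.

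\subsection{Auxiliary lemmas}

For a cube $Q$ and $0<t<1$, let $tQ$ be the concentric cube scaled by $t$.

\begin{lemma}\label{perm}
Let $U$ be a connected symplectic manifold and $\Delta_1,\dots,\Delta_r\subset U$ disjoint connected Darboux charts. Let $K_j\subset\Delta_j$ be compact, with $U\setminus\bigcup K_j$ connected. The following holds for all small $\eps>0$. Take in each chart any translate of the cubical grid of side $\eps$, and let $\mathcal Q$ be the set of grid cubes that meet the corresponding $K_j$. For every permutation $\pi$ of $\mathcal Q$ and every $t<1$, some element of $\Ham_c(U)$ maps each $tQ$ onto $t\pi(Q)$ by a translation in coordinates.
\end{lemma}

\begin{proof}
It suffices to realize transpositions. If two grid cubes share a facet, (F3) exchanges their shrunken copies with support inside their union. For small $\eps$, any two grid cubes meeting a given compact subset of $\Delta_j$ are joined by a chain of adjacent cubes in $\Delta_j$. So they can be transposed with support in $\Delta_j$, fixing all other shrunken grid cubes.

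Choose $p_j\in\Delta_j\setminus K_j$. For $j\ne j'$, (F2) gives an element of $\Ham_c(U\setminus\bigcup K_i)$ that exchanges neighbourhoods of $p_j$ and $p_{j'}$ by translations in coordinates. Correct it by small translations near these points. For small $\eps$ it then exchanges grid cubes containing $p_j$ and $p_{j'}$, and fixes all cubes of $\mathcal Q$. Conjugating it by transpositions within $\Delta_j$ and $\Delta_{j'}$ gives the remaining transpositions.
\end{proof}

In all applications the $K_j$ are embedded closed balls or boxes, so their complement is connected.

\begin{lemma}\label{generic}
There is a smooth family $\theta_s\in\Ham(M,\omega)$, parametrized by a Euclidean ball, with $\theta_0=\mathrm{id}$ and the following property. If $S$ is a finite union of submanifolds of positive codimension, then for almost every $(s_1,\dots,s_N)$ no point lies in more than $2n$ of the sets $\theta_{s_i}^{-1}(S)$.
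\end{lemma}

\begin{proof}
Choose functions $H_1,\dots,H_k$ whose differentials span every cotangent space. Let $\theta_s$ be the time-one map of $\sum s^lH_l$. For small $s$, the map $s\mapsto\theta_s(x)$ is a submersion for every $x$. Hence, for any $2n+1$ indices $i$, the conditions $\theta_{s_i}(x)\in S$ define a finite union of submanifolds of codimension at least $2n+1$ in the space of all $(x,s_1,\dots,s_N)$. Its projection to the parameters is a null set.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}

Let $\eta>0$ be small. Average the $X_i$ against one continuous probability kernel concentrated near the diagonal. This gives continuous functions $v_i$ with values in $g(M)$ such that
\[
\|v_i-X_i\|_{L^1}<\eta,\qquad F_--\eta\le\sum v_i\le F_++\eta .
\]
Since $M$ is connected, $g\dn$ and $v_i\dn$ are continuous. As the kernel concentrates, the monotone functions $v_i\dn$ converge to $g\dn$ in $L^1$ and stay in its range. So they converge uniformly, and we may assume $\|v_i\dn-g\dn\|_\infty<\eta$. Restrict the family $\theta_s$ so that $\|v_i\circ\theta_s-v_i\|_\infty<\eta$ for all $i$ and $s$.

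Triangulate $M$ so that each open top simplex $\Delta_j$ lies in a Darboux chart. Apply Lemma \ref{generic} to the codimension one skeleton, and fix good parameters $s_i$. Choose closed balls $K_j\subset\Delta_j$, and put $O=M\setminus\bigcup\operatorname{int}K_j$. If the balls are large enough, compactness shows that no point lies in more than $2n$ of the sets $\theta_{s_i}^{-1}(O)$. This persists for nearby parameters.

Let $\mathcal Q$ be as in Lemma \ref{perm}. Order its cubes once by the value of $v_i$ at their centers, and once by the value of $g$. The cubes have equal volumes and cover $M\setminus O$. If $|O|$ and the grid size are small, the two ordered lists of values approximate $v_i\dn$ and $g\dn$ uniformly. Matching the lists gives permutations $\pi_i$ with
\[
|g(y)-v_i(x)|<2\eta\qquad\text{for }x\in Q,\ y\in\pi_i(Q),\ Q\in\mathcal Q .
\]
By Lemma \ref{generic}, perturb the $s_i$ so that they are also good for the union of the boundaries of the cubes. Let $O'$ be the closure of $\bigcup_{Q}(Q\setminus tQ)$. For $t$ close to $1$, no point lies in more than $2n$ of the sets $\theta_{s_i}^{-1}(O')$.

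Let $\Pi_i$ realize $\pi_i$ as in Lemma \ref{perm}, and put $\Phi_i=\Pi_i\circ\theta_{s_i}$. Outside $\theta_{s_i}^{-1}(O\cup O')$ we have $|\Phi_i^*g-v_i|<3\eta$, and everywhere $|\Phi_i^*g-v_i|\le\osc g$. The exceptional sets have arbitrarily small volume, and each point lies in at most $4n$ of them. Both conclusions follow.\qed

\section{Absorbing sums}\label{S:abs}

We call $g\in\cS_K$ \emph{$L$-absorbing} if there is $\delta>0$ such that $g+e\in\cS_K$ for all $e\in C_0^\infty(M)$ with $\|e\|_\infty\le L$ and $\|e\|_{L^1}\le\delta$. A sum of $q$ pullbacks of such a $g$ is a $qL$-absorbing element of $\cS_{qK}$, as one sees by dividing $e$ into $q$ equal parts.

A \emph{box} is a Darboux chart $B\subset M$ in which $u=x_1$ and whose image is
\[
\{x_1\in I_B,\ 0<x_2<T(x_1)\}\times(0,r)^{2n-2}.
\]
Here $I_B$ is an open interval and $T:I_B\to(0,\infty]$ is continuous. The push-forward of the volume of $B$ under $u$ is $\beta_B=r^{2n-2}T(t)\,dt$. By the Darboux--Carath\'eodory theorem, every regular point of $u$ lies in a box with constant $T$. A family of boxes is \emph{admissible} if it is divided into finitely many classes, each consisting of pairwise disjoint boxes whose union is not dense in $M$.

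\begin{theorem}[Absorption]\label{absorb}
Given an admissible family $\mathcal B$ and $\alpha,\Lambda>0$, there is $K\in\mathbb N$ with the following property. Let $L>0$, and let $(E_j,\kappa_j,J_j)$ be an $\alpha$-thick splitting with $|\partial E_j|=0$. Suppose that boxes $B(j)\in\mathcal B$ are chosen so that $I_{B(j)}$ contains the closed $2L$-neighbourhood of $J_j$, and
\begin{equation}\label{eq:cap}
\sum_{j:\,B(j)=B}|E_j|\lambda_{J_j}\le\Lambda\beta_B\qquad\text{for all }B\in\mathcal B .
\end{equation}
Then for every $\delta>0$ there are an $L$-absorbing $g\in\cS_K$ and measurable functions $X_1,\dots,X_K$, each having conditional law $\kappa_j$ on every $E_j$, such that $\|g-\sum X_i\|_{L^1}<\delta$.
\end{theorem}

It is essential that $K$ does not depend on $L$, on $\delta$, or on the splitting.

\subsection{A local model}

For $0<\gamma<1/10$, choose a smooth even function $\phi:\R\to(0,1/\gamma]$ with
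\[
\phi(t)=\frac1{2\gamma}\ \text{ for }|t|\le\frac\gamma2,\qquad \phi(t)=\gamma\ \text{ for }|t|\ge\gamma,\qquad\int_{-1}^1\phi=1 .
\]
Define $\psi:\R\to\R$ by $\psi(0)=0$ and $2\psi'\cdot(\phi\circ\psi)=1$. Then $\psi$ is odd and increasing, and it sends the uniform law on $[-1,1]$ to the law $\phi(t)\,dt$ on $[-1,1]$. It is affine with slope $\gamma$ on $[-1/2,1/2]$, and with slope $1/(2\gamma)$ on $[1-\gamma,1]$.

Let $D=[-1,1]^{2n}$, $D'=(-1/16,1/16)^{2n}$, and $v=\psi(x_1)$. Thus $|v|<\gamma$ on all but a proportion $2\gamma$ of $D$. The next lemma gathers a small support into one cube, as in the proof of \cite[Theorem 1]{BS2}. What we need in addition is that $k$ is independent of $\gamma$.

\begin{lemma}\label{local}
There is $k=k(n)$ such that for every $\gamma$ there is $\delta>0$ with the following property. Every zero-mean $e\in C_c^\infty(D')$ with $\|e\|_\infty\le2$ and $\|e\|_{L^1}\le\delta$ equals
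\[
\sum_{i=1}^k(\Phi_{i,+}^*v-\Phi_{i,-}^*v)\qquad\text{for some }\Phi_{i,\pm}\in\Ham_c(\operatorname{int}D).
\]
\end{lemma}

\begin{proof}
Let $\mathcal D_k$ be the set of such sums. It is invariant under $\Ham_c(\operatorname{int}D)$. Let $D''$ be the open cube of half-side $\gamma/16$ centered at $(1-\gamma/2,0,\dots,0)$. Theorem B, applied on the two regions where $v$ is affine, shows that $\mathcal D_{N_*}$ contains
\begin{itemize}
\item all zero-mean functions in $C_c^\infty(D')$ bounded by $\gamma/16$;
\item all zero-mean functions in $C_c^\infty(D'')$ bounded by $1/32$.
\end{itemize}
Fix a non-zero $\beta\ge0$ in $C_c^\infty(D')$ with $|\supp\beta|<|D''|/4$. Put $e_1=\chi(e)e$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $[-\gamma/64,\gamma/64]$, and equals $1$ outside $[-\gamma/32,\gamma/32]$. Then $|e-e_1|\le\gamma/32$, and $|\supp e_1|\le64\delta/\gamma<|D''|/4$ for small $\delta$.

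Take an $\eps$-periodic partition of unity $(\zeta_\iota)_{\iota\in\{0,1\}^{2n}}$ such that $\zeta_\iota$ has mean $4^{-n}$ and is supported in the cubes $\frac34Q$ of the grid $\eps(\Z^{2n}+\iota/2)$. Set
\[
e^\iota=\zeta_\iota(e_1-t_\iota\beta),\qquad t_\iota=\int\zeta_\iota e_1\Big/\int\zeta_\iota\beta .
\]
For small $\eps$ we have $|t_\iota|\le2\cdot4^n\delta/\int\beta$. So if $\delta$ is small, $e^\iota$ has zero mean and $|e^\iota|\le3$. For small $\eps$, fewer grid cubes meet $\supp e_1\cup\supp\beta$ than fit in $D''$. Lemma \ref{perm} therefore moves $\supp e^\iota$ into $D''$, and $e^\iota\in\mathcal D_{96N_*}$. The remainder $e-\sum e^\iota$ has zero mean, is supported in $D'$, and is bounded by $\gamma/16$ if $\delta$ is small. Take $k=(96\cdot4^n+1)N_*$.
\end{proof}

\subsection{Proof of Theorem \ref{absorb}}

By (F2), we can cover $M$ by the interiors of finitely many closed balls $K_l$, contained in Darboux balls $\Delta_l$, such that each $\Delta_l$ can be moved off the boxes of any given class by a Hamiltonian diffeomorphism. Put $\eta=1/(6\Lambda)$, and fix an integer $\ell$ with $\ell^{-2n}\le\min(\eta/4,\alpha/6)$. These choices depend only on $\mathcal B,\alpha,\Lambda$. Given the remaining data, we choose first $\gamma$ and then $\eps$ sufficiently small.

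\medskip\noindent\emph{Step 1: target charts.}
Choose $m_j\ge|J_j|/(3L\gamma)$ levels $c_{j,1},\dots,c_{j,m_j}$ such that the intervals $[c_{j,i}-L\gamma,\,c_{j,i}+L\gamma]$ are disjoint and lie in $J_j$. With $\phi_c(t)=L^{-1}\phi((t-c)/L)$, we have
\begin{equation}\label{eq:avg}
\frac1{m_j}\sum_i\phi_{c_{j,i}}\le\frac3{|J_j|}\mathbf 1_{J_j}+\frac\gamma L .
\end{equation}
Fix a box $B$ with data $T,r$. For $B(j)=B$, define $w_j$ by $2w_jr^{2n-2}=\eta|E_j|/m_j$. Order the pairs $(j,i)$ with $B(j)=B$, and let $s_{j,i}$ be the sum of the functions $2w_{j'}\phi_{c_{j',i'}}$ over all earlier pairs. The formulas
\[
x_1=c_{j,i}+L\psi(\xi_1),\qquad x_2=s_{j,i}(x_1)+2\xi_2\,\phi_{c_{j,i}}(x_1),\qquad x_p=\xi_p\quad(p\ge3)
\]
define symplectic embeddings of $\psi^{-1}((-2,2))\times(0,w_j)\times(0,r)^{2n-2}$. Their images are stacked in the $x_2$-direction and are disjoint. By \eqref{eq:cap} and \eqref{eq:avg}, the height of the stack is at most $T/2+r^{2-2n}\eta\gamma/L$. For small $\gamma$ this is less than $T$ on the compact set of levels involved.

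We thus get disjoint Darboux charts $R_{j,i}\subset B$ on which $u=c_{j,i}+L\psi(\xi_1)$. The part $\{|\xi_1|<1\}$ of $R_{j,i}$ has volume $\eta|E_j|/m_j$.

\medskip\noindent\emph{Step 2: a coloured cover.}
In each chart $\Delta_l$, consider the cubes $z+\eps D$ with $z\in K_l\cap\frac\eps{10}\Z^{2n}$. For small $\eps$, their central parts $z+\eps D'$ cover $M$. A cube has \emph{label} $j$ if $z\in E_j$. Its \emph{colour} consists of the index $l$, the class of $B(j)$, and the residue of $z$ modulo $4\ell\eps\Z^{2n}$. The number of possible colours depends only on $\mathcal B,\alpha,\Lambda$.

Fix a colour. Its cubes are disjoint, and have the form $\frac12Q$ for cubes $Q$ of one grid of side $4\eps$. Since $|\partial E_j|=0$, those $Q$ with label $j$ have total volume at most $(\ell^{-2n}+o(1))|E_j|$ as $\eps\to0$. Assign them as evenly as possible to the charts $R_{j,1},\dots,R_{j,m_j}$. Each chart receives a volume of at most
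\begin{equation}\label{eq:share}
2\ell^{-2n}|E_j|/m_j\le\tfrac12\eta|E_j|/m_j .
\end{equation}

\medskip\noindent\emph{Step 3: transport.}
Move $\Delta_l$ off the boxes of the relevant class. By Lemma \ref{perm} and \eqref{eq:share}, we can then translate each cube of our colour to the middle of a grid cube in the part $\{|\xi_1|<1\}$ of its assigned chart.

In $R_{j,i}$, fix a grid position in the last $2n-2$ coordinates. At most $w_j/(8\eps^2)$ cubes have this position. Apply to their squares in the $(\xi_1,\xi_2)$-plane the area preserving map $\pm\operatorname{diag}(1/\eps,\eps)$ about their centers. The results are rectangles of width $2$ and height $2\eps^2$. They can be placed disjointly in $[-1,1]\times(0,w_j)$, since their total height is at most $w_j/4$. By (F3), this placement is realized by Hamiltonian diffeomorphisms of $R_{j,i}$, with disjoint supports for different grid positions.

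The two choices of sign give two pullbacks $u_\pm$ of $u$ such that, on every cube of our colour,
\begin{equation}\label{eq:model}
u_\pm(z+\eps x)=c_z\pm Lv(x),\qquad x\in D .
\end{equation}
Here $c_z$ is the level of the chart assigned to the cube.

\medskip\noindent\emph{Step 4: adjusting the distributions.}
Let $G$ be the union of the cubes of our colour. Let $G'\subset G$ consist of the points $z+\eps x$ with $|v(x)|<\gamma$ that lie in the same $E_j$ as $z$. Then $|G\setminus G'|\le2\gamma+o(1)$ as $\eps\to0$. By \eqref{eq:share} and the choice of $m_j$, the push-forward of the volume of $G'\cap E_j$ under $u_\pm$ is at most
\[
6\ell^{-2n}|E_j|\lambda_{J_j}\le\alpha|E_j|\lambda_{J_j}\le|E_j|\kappa_j .
\]
So $u_\pm|_{G'}$ extends to a measurable function $X_\pm$ having conditional law $\kappa_j$ on each $E_j$.

Both $u_\pm$ and $X_\pm$ have law $\mu$, so they are equimeasurable on $M\setminus G'$. The decreasing rearrangements of their restrictions to $M\setminus G$ therefore differ in $L^1$ by at most $(b-a)|G\setminus G'|$. The set $M\setminus G$ is connected. By (F4), we may pull back $u_\pm$ by an element of $\Ham_c(M\setminus G)$ so that
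\[
\|u_\pm-X_\pm\|_{L^1}\le2(b-a)|G\setminus G'|+\gamma .
\]
This preserves \eqref{eq:model}. For a colour with no cubes, we apply this step with $G=\emptyset$.

With $k$ from Lemma \ref{local}, define
\[
g=k\sum_{\text{colours}}(u_++u_-),\qquad K=2k\cdot\#\{\text{colours}\}.
\]
Let $X_1,\dots,X_K$ list the functions $X_\pm$, each repeated $k$ times. For small $\gamma$ and $\eps$ we have $\|g-\sum X_i\|_{L^1}<\delta$.

\medskip\noindent\emph{Step 5: absorption.}
Now $\gamma$ and $\eps$ are fixed. Let $(\chi_z)$ be a partition of unity subordinate to the cover by central cubes, and let $\beta_z$ be bump functions of integral one in these cubes. Let $e\in C_0^\infty(M)$ satisfy $\|e\|_\infty\le L$. The function $\sum_z(\int\chi_ze)\beta_z$ has zero mean and uniform norm $O(\|e\|_{L^1})$. By the localization lemma \cite[Lemma 4.3]{BS1}, it is a sum of zero-mean functions $r_z$ supported in the central cubes, again of uniform norm $O(\|e\|_{L^1})$. Hence
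\[
e=\sum_ze_z,\qquad e_z=\chi_ze-\Big(\int\chi_ze\Big)\beta_z+r_z .
\]
If $\|e\|_{L^1}$ is small, Lemma \ref{local} applies to each function $e_z(z+\eps x)/L$. For a fixed colour, the resulting diffeomorphisms, rescaled to their cubes, have disjoint supports. Composing them over the cubes and using \eqref{eq:model}, we get $\Phi_{i,\pm}\in\Ham(M,\omega)$ with
\[
\sum_{i=1}^k(\Phi_{i,+}^*u_++\Phi_{i,-}^*u_-)=k(u_++u_-)+\sum_{z\text{ of this colour}}e_z .
\]
Summing over the colours gives $g+e\in\cS_K$.\qed

\section{Proof of Theorem \ref{T1}}\label{S:main}

Put $A=(4n+1)(b-a)$. The first lemma holds for arbitrary $u$.

\begin{lemma}\label{close}
Let $g\in\cS_K$ be $A$-absorbing, let $N'\ge32/\alpha^2$, and let $h\in C_0^\infty(M)$. If all simplicial averages of $h/N'$ have $\alpha$-thick splittings, then $g+h\in\cS_{K+N'}$.
\end{lemma}

\begin{proof}
By Proposition \ref{mix}(2), $h$ is a uniform limit of sums of $N'$ functions of law $\mu$. Theorem \ref{approx} then gives $h'\in\cS_{N'}$ such that $e=h-h'$ satisfies $\|e\|_\infty\le A$, with $\|e\|_{L^1}$ arbitrarily small. Write $g+h=(g+e)+h'$.
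\end{proof}

\begin{lemma}\label{boxes}
If $u$ is Morse, there are an admissible family $\mathcal B$ and constants $\sigma\in(0,1)$, $\Lambda_0>0$ such that:
\begin{enumerate}
\item $\mu|_{I_B}\le\Lambda_0\beta_B$ for every $B\in\mathcal B$;
\item for every $t\in(a,b)$, some $I_B$ contains $[t-\sigma\tau(t),\,t+\sigma\tau(t)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare $\beta_B$ with the density in Lemma \ref{density}. In Darboux coordinates centered at a global maximum, put $u_s(x)=(u(sx)-b)/s^2$. This family is smooth up to $s=0$, and $u_0$ is a negative definite quadratic form. The Darboux--Carath\'eodory theorem with a parameter gives, for all small $s$, boxes for $u_s$ of one fixed size, with interval $(-1-\eps,-1+\eps)$. Rescaling gives boxes for $u$ with intervals $b-s^2(1-\eps,1+\eps)$ and with constant density comparable to $s^{2n-2}$, hence to $p$.

Let $s$ run through a geometric progression with ratio close to $1$. Then the second property holds near $b$. Residues of the index modulo a large integer divide these boxes into classes with disjoint intervals. Do the same near $a$.

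It remains to cover a compact interval of levels $c$ by finitely many boxes, each forming its own class. If $n\ge2$, or if $c$ is not a saddle value, then $p$ is bounded near $c$, and a small box at a regular point of this level suffices. If $n=1$ and $c$ is a saddle value, use Morse coordinates with $u=c+xy$ and $\omega=\varrho\,dx\wedge dy$, where $\varrho>0$. For small $x_0$ and $\eps<x_0^2$, the region $\{0<x<x_0,\ |y|<x_0,\ |xy|<\eps\}$ is a box with coordinates
\[
x_1=u,\qquad x_2=\int_x^{x_0}\varrho\Big(s,\frac{u-c}s\Big)\frac{ds}s .
\]
Its height $T(t)$ is comparable to $\log(1/|t-c|)$ near $c$, as required.
\end{proof}

\noindent\emph{Choice of constants.}
Let $\alpha_0$ be the constant of Theorem \ref{thick}, and put $\alpha=\alpha_0\sigma/2$. Given an $\alpha_0$-thick splitting, shrink each $J_j$ about its midpoint by the factor $\sigma/2$. By \eqref{eq:tau}, the result is an $\alpha$-thick splitting with
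\begin{equation}\label{eq:short}
|J_j|\le\sigma\tau(t_j).
\end{equation}
Let $K$ be given by Theorem \ref{absorb} for $\mathcal B$, $\alpha$ and $\Lambda=\Lambda_0/\alpha$. We will take $C$ large in terms of these constants and $u$.

Let $f$ and $N$ satisfy the hypotheses. Since $f$ has zero mean, $N\ge C/b$, so $N$ is large as well. Put
\[
q=\Big\lfloor\frac{\alpha^2N}{32K}\Big\rfloor\ge\frac{\alpha^2N}{64K},\qquad N'=N-qK\ge\frac N2+1,\qquad L=\frac Aq .
\]
Choose $\theta\in(0,1)$ with $\rho_u(f)\le N-\theta$, and set $F=f/(N-\theta)$. Then $F\prec u$, and $\tau(F)\ge C/(2N)$ once $C\ge2(b-a)$.

\medskip\noindent\emph{Step 1: one absorbing sum.}
Let $Y$ be a simplicial average of $F$, so fine that $\tau(Y)\le2\tau(F)$ and $qK\|Y-F\|_\infty\le1$. By concavity, $\tau(Y)\ge C/(2N)$. Take an $\alpha$-thick splitting of $Y$ satisfying \eqref{eq:short}. By \eqref{eq:tau}, $\tau(t_j)\ge\alpha C/(6N)$, while $L\le64KA/(\alpha^2N)$. So for large $C$ we have $2L\le\sigma\tau(t_j)/2$.

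By Lemma \ref{boxes} and \eqref{eq:short}, there are boxes $B(j)$ whose intervals contain the closed $2L$-neighbourhoods of the $J_j$. Condition \eqref{eq:cap} holds because $\sum|E_j|\lambda_{J_j}\le\mu/\alpha$. Theorem \ref{absorb} gives an $L$-absorbing $g\in\cS_K$ and a function $X=\sum X_i$, with $\|g-X\|_{L^1}$ as small as we wish. On $E_j$, the function $X-KY$ has zero mean, and
\begin{equation}\label{eq:noise}
|X-KY|\le K|J_j|/\alpha\le2K\tau(Y)/\alpha^2 .
\end{equation}

\medskip\noindent\emph{Step 2: spreading out its bad values.}
We may assume that $W=\{|g-X|>1/N\}$ has measure less than $\min_j|E_j|/q$. Divide each $E_j$ into $q$ parts $E_j^1,\dots,E_j^q$ of equal measure. For each $i$, choose a measure preserving involution $T_i$ that preserves every $E_j$, moves a set of measure at most $2|W|$, and carries $W\cap E_j$ into $E_j^i$. At any point $x$, we have $T_ix\in W$ for at most one $i$. Since $qK\le\alpha^2N/32$, inequality \eqref{eq:noise} gives
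\[
\Big|\sum_{i=1}^qg\circ T_i-qKF\Big|\le\frac N8\tau(F)+K(b-a)+2 .
\]
Apply Theorem \ref{approx} to $g$ and its rearrangements $g\circ T_i$, noting that $\osc g\le K(b-a)$. We obtain a sum $\bar g$ of $q$ pullbacks of $g$ with
\begin{equation}\label{eq:gbar}
|\bar g-qKF|\le\frac N8\tau(F)+C_1,\qquad C_1=KA+3 .
\end{equation}
The function $\bar g\in\cS_{qK}$ is $A$-absorbing. Moreover, $\|\bar g-qX\|_{L^1}$ can be made arbitrarily small.

\medskip\noindent\emph{Step 3: the remainder is still majorized.}
Put $h=f-\bar g=(N'-\theta)F+(qKF-\bar g)$. By \eqref{eq:gbar}, both $N'b-h$ and $h-N'a$ are at least
\[
\Big(\frac N2-\frac N8\Big)\tau(F)-C_1\ge\frac{3C}{16}-C_1\ge1,
\]
if $C$ is large. Compare $h$ with
\[
h_0=(N-\theta)Y-qX=(N'-\theta)(Y+Z),\qquad Z=\frac{q(KY-X)}{N'-\theta}.
\]
On $E_j$, the function $Z$ has zero mean, and $|Z|\le2qK|J_j|/(\alpha N)\le\alpha|J_j|/16$ by \eqref{eq:noise}. Proposition \ref{mix}(3) gives $h_0\prec(N'-\theta)u$.

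Apply Lemma \ref{stable} with $w=N'u$ and $\Gamma=(N'-\theta)P_u$. Its threshold depends only on $u,N',\theta$, which were fixed before $Y,g,\bar g$. Choosing these three in turn, we make
\[
\|h-h_0\|_{L^1}\le N\|F-Y\|_{L^1}+\|\bar g-qX\|_{L^1}
\]
smaller than the threshold. Hence $h\prec N'u$.

By Theorem \ref{thick}, all simplicial averages of $h/N'$ have $\alpha_0$-thick splittings. For large $C$ we have $N'\ge32/\alpha_0^2$. Lemma \ref{close} now gives $f=\bar g+h\in\cS_{qK+N'}=\cS_N$.\qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\subsection{Proof of Theorem \ref{T2}}

Apply Theorem A to a multiple of $u$ to get $N_1$ such that $\cS_{N_1}$ contains every $e\in C_0^\infty(M)$ with $\|e\|_\infty\le(4n+2)(b-a)$. Put $C=N_1+1$. If $N\ge\rho_u(f)+C$, then $N'=N-N_1\ge1$ and $f/N'\prec u$. Apply Proposition \ref{mix}(1) to a fine simplicial average of $f/N'$, and then apply Theorem \ref{approx}. This gives $f'\in\cS_{N'}$ with $\|f-f'\|_\infty\le(4n+2)(b-a)$. Thus $f=f'+(f-f')\in\cS_N$.\qed

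\subsection{Proof of Theorem \ref{T3}}

The number $N(tu)$ is the least $N$ such that $\cS_N$ contains the closed uniform ball of radius $R=1/t$ in $C_0^\infty(M)$. Let $\hat u$ be the function on $(0,1)$ equal to $d$ on $(0,1/2)$ and to $-d$ on $(1/2,1)$. By concavity,
\[
P_u(s)\ge P_{\hat u}(s)=d\min(s,1-s).
\]
If $\|f\|_\infty\le R$, then $P_f(s)\le R\min(s,1-s)$, and $P_f(1/2)$ can be arbitrarily close to $R/2$. So the supremum of $\rho_u$ on the ball is $R/d$. By \eqref{eq:nec} and Theorem \ref{T2},
\[
R/d\le N(tu)\le R/d+O(1).
\]

If $\med u=b$, then $d=b$. Proposition \ref{sharp}(1), applied to the functions \eqref{eq:spike}, gives $N(tu)\ge R/d+(b-a)/b>R/d+1$. So the formula fails. The case $\med u=a$ follows on replacing $u$ by $-u$.

Now assume $a<\med u<b$. It suffices to show that, for large $N$, every $f\in C_0^\infty(M)$ with $\|f\|_\infty\le Nd$ lies in $\cS_N$. Since $u\dn$ is non-constant on each half of $[0,1]$, we have $a<-d<d<b$, and $P_u(s)>P_{\hat u}(s)$ for $s\in(0,1)\setminus\{1/2\}$. Also $P_{f/N}\le P_{\hat u}$. This inequality is strict at $s=1/2$, because a continuous function on $M$ cannot take exactly two values. Hence the function $w=\frac14\hat u+\frac34u\dn$ satisfies
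\begin{equation}\label{eq:gap}
P_w-\tfrac12(P_{f/N}+P_u)=\tfrac14(P_{\hat u}-P_{f/N})+\tfrac14(P_u-P_{f/N})>0\quad\text{on }(0,1).
\end{equation}

Let $\mu_+$ and $\mu_-$ be the normalized laws of $u\dn$ on $(0,1/2)$ and $(1/2,1)$. Their barycenters are $\pm d$. By Sard's theorem there are boxes $B_\pm$ with constant heights and with intervals in $(\med u,b)$ and $(a,\med u)$, respectively. They form an admissible family. Fix intervals $J_\pm\Subset I_{B_\pm}$ and $L>0$ such that $I_{B_\pm}$ contains the closed $2L$-neighbourhood of $J_\pm$. Fix $\Lambda$ with $\lambda_{J_\pm}\le\Lambda\beta_{B_\pm}$. Fix $\alpha$ so small that every probability measure on $[a,b]$ dominating $\mu_\pm/8$ is $\alpha$-thick with interval $J_\pm$. Take $K$ from Theorem \ref{absorb}, and put $q=\lceil A/L\rceil$ and $N'=N-qK$. Note that $q$ and $K$ depend only on $u$.

A simplicial average $Y$ of $f/N$ has the $\alpha$-thick splitting
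\[
\kappa_j=\frac{d+y_j}{2d}\,\mu_++\frac{d-y_j}{2d}\,\mu_- .
\]
Theorem \ref{absorb} gives $g$ and $X=\sum X_i$, and $qg\in\cS_{qK}$ is $A$-absorbing. The remainder $h=f-qg$ can be made arbitrarily $L^1$-close to
\[
h_0=NY-qX=\frac{N'}2\big(Y+(Y+2Z)\big),\qquad Z=\frac{q(KY-X)}{N'}.
\]
On each $E_j$, the function $Z$ has zero mean and $|Z|\le qK(b-a)/N'$. So for large $N$, Proposition \ref{mix}(3) gives $Y+2Z\prec u$. Hence $P_{h_0}\le\frac{N'}2(P_{f/N}+P_u)$.

Next, $\|h\|_\infty\le Nd+qK\|u\|_\infty$, while $\sup w>d$ and $\inf w<-d$. So for large $N$ we have $N'\inf w+1\le h\le N'\sup w-1$. By \eqref{eq:gap} and Lemma \ref{stable}, we can arrange $h\prec N'w$.

Finally, let $Y'$ be any simplicial average of $h/N'$, with values $y_j'$ on sets $E_j'$. Since $Y'\prec w$, (F1) gives probability measures $\nu_j$ on $(0,1)$ such that $\sum|E'_j|\nu_j$ is Lebesgue measure and $\int w\,d\nu_j=y_j'$. The measures
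\[
\kappa_j'=\tfrac34(u\dn)_*\nu_j+\tfrac14\Big(\nu_j\big((0,\tfrac12)\big)\mu_++\nu_j\big((\tfrac12,1)\big)\mu_-\Big)
\]
form a splitting of $Y'$. Each dominates $\mu_+/8$ or $\mu_-/8$, so the splitting is $\alpha$-thick. For large $N$, Lemma \ref{close} gives $f=qg+h\in\cS_N$.\qed

\begin{thebibliography}{ABSY}

\bibitem[ABSY]{ABSY} I. Arieli, Y. Babichenko, R. Smorodinsky, T. Yamashita, \emph{Optimal persuasion via bi-pooling}, Theoretical Economics 18 (2023).

\bibitem[BFR]{BFR} A. Bloch, H. Flaschka, T. Ratiu, \emph{A Schur--Horn--Kostant convexity theorem for the diffeomorphism group of the annulus}, Invent. Math. 113 (1993).

\bibitem[BS1]{BS1} L. Buhovsky, M. Stoki\'c, \emph{Flexibility of the adjoint action of the group of Hamiltonian diffeomorphisms}, arXiv:2303.04106.

\bibitem[BS2]{BS2} L. Buhovsky, M. Stoki\'c, \emph{Flexibility of the Hamiltonian adjoint action and classification of bi-invariant metrics}, arXiv:2510.26590.

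\bibitem[K]{K} A. Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR Izv. 7 (1973).

\bibitem[KMS]{KMS} A. Kleiner, B. Moldovanu, P. Strack, \emph{Extreme points and majorization: economic applications}, Econometrica 89 (2021).

\bibitem[Le]{Le} L. Lempert, \emph{On the adjoint action of the group of symplectic diffeomorphisms}, arXiv:2009.06729.

\bibitem[MWW]{MWW} T. Mao, B. Wang, R. Wang, \emph{Sums of standard uniform random variables}, J. Appl. Probab. 56 (2019); arXiv:1811.11981.

\bibitem[OW]{OW} Y. Ostrover, R. Wagner, \emph{On the extremality of Hofer's metric on the group of Hamiltonian diffeomorphisms}, Int. Math. Res. Not. (2005).

\bibitem[P]{P} L. Polterovich, \emph{Hamiltonian loops from the ergodic point of view}, J. Eur. Math. Soc. 1 (1999).

\bibitem[RS]{RS} Y. Rudyak, F. Schlenk, \emph{Minimal atlases of closed symplectic manifolds}, Commun. Contemp. Math. 9 (2007).

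\bibitem[St]{St} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965).

\end{thebibliography}

\end{document}
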